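\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\blacktriangleleft$}}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\title{A spanning Corr\'adi--Hajnal theorem for Hamiltonian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine asymptotically the minimum degree which forces an $n$-vertex Hamiltonian graph to have a $2$-factor with exactly $k$ cycles, for all $k$ between $2^{O(\sqrt{\log n})}$ and $n/4$. The threshold is $(2+o(1))k$. Thus, in this range, making the $k$ disjoint cycles of the Corr\'adi--Hajnal theorem cover a Hamiltonian graph costs asymptotically nothing. The same bound holds if the graph only has a $2$-factor with at most $(1-\eps)k$ cycles.
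\end{abstract}

\maketitle

\section{Introduction}

A \emph{$2$-factor} of a graph $G$ is a collection of vertex-disjoint cycles which covers $V(G)$, and $G$ is \emph{Hamiltonian} if it has a $2$-factor with only one cycle. Two classical theorems obtain cycles from a bound on the minimum degree $\delta(G)$ of an $n$-vertex graph. Dirac~\cite{Dirac} proved that $G$ is Hamiltonian if $n\geq3$ and $\delta(G)\geq n/2$. Corr\'adi and Hajnal~\cite{CH} proved that $G$ contains $k$ vertex-disjoint cycles if $n\geq 3k$ and $\delta(G)\geq2k$. If the $k$ cycles must cover all vertices, then the right condition is Dirac's, as was shown by Brandt, Chen, Faudree, Gould and Lesniak.

\begin{theorem}[\cite{BCFGL}]\label{thm:brandt}
Every graph $G$ on $n\geq4k$ vertices with $\delta(G)\geq n/2$ has a $2$-factor with exactly $k$ cycles.
\end{theorem}

The standard examples for the sharpness of this bound have no $2$-factor at all. Faudree, Gould, Jacobson, Lesniak and Saito~\cite{FGJLS} therefore asked what happens if $G$ is assumed to be Hamiltonian, and showed that $5n/12+2$ suffices for $k=2$. For fixed $k$, the bound was lowered to $(1/2-\eps)n$ by S\'ark\"ozy~\cite{Sar}, to $(2/5+o(1))n$ by DeBiasio, Ferrara and Morris~\cite{DFM}, and to $o(n)$ by Buci\'c, Jahn, Pokrovskiy and Sudakov~\cite{BJPS}. Recently, Espuny D\'iaz, Gir\~ao, Granet and Kronenberg~\cite{EGGK} obtained a polynomial saving and allowed $k$ to grow. They proved that for every $\delta>0$ there is some $\eps>0$ such that minimum degree $n^{1-\eps}$ suffices for all $k\leq n^{1-\delta}$ and large $n$. They asked for the best exponent, noting that the known lower bound, a construction from~\cite{BJPS}, has minimum degree $k+1$.

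We find both the exponent and the leading constant, for every $k$ which is not too small. The answer does not involve $n$: it is asymptotically the Corr\'adi--Hajnal bound.

\begin{theorem}\label{thm:main}
For every $0<\eps<1$ there exists $C>0$ such that the following holds whenever $2^{C\sqrt{\log n}}\leq k\leq n/4$. Let $G$ be an $n$-vertex graph with $\delta(G)\geq(2+\eps)k$. If $G$ is Hamiltonian, or more generally has a $2$-factor with at most $(1-\eps)k$ cycles, then $G$ has a $2$-factor with exactly $k$ cycles.
\end{theorem}

The constant $2$ cannot be lowered anywhere in this range.

\begin{proposition}\label{prop:lower}
For all $k\geq2$ and $n\geq4k$ there is an $n$-vertex Hamiltonian graph of minimum degree $2k-2$ in which every $2$-factor has fewer than $k$ cycles.
\end{proposition}

\begin{proof}
Join an independent set $S$ of size $2k-2$ completely to a forest consisting of $2k-3$ isolated vertices and one path on $n-4k+5$ vertices. This graph is Hamiltonian and has minimum degree $2k-2$. Deleting $S$ from a $2$-factor leaves at most $|S|$ paths, so these are exactly the components of the forest. Every cycle meets $S$, and every cycle avoiding the long path meets it at least twice. Hence there are at most $1+\lfloor(2k-3)/2\rfloor=k-1$ cycles.
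\end{proof}

Theorem~\ref{thm:main} covers all $k\geq n^{c}$, for any fixed $c>0$ and large $n$, but it says nothing about bounded $k$. From~\cite{EGGK} we take the idea of inserting edges into a $2$-factor one at a time by a parity argument, while protecting those inserted earlier. From~\cite{BJPS} we take the use of blow-ups to change the number of cycles in unit steps. The new ingredients are described in Section~\ref{sec:overview}.

\section{Notation}

Logarithms are in base $2$, and $\Lambda\coloneqq\log n$. A hierarchy $a\ll b$ means that $a$ is chosen sufficiently small in terms of $b$. We omit floors and ceilings where they play no role.

Every edge $f$ of a matching $M$ will have a designated \emph{tail} $x_f$ and \emph{head} $s_f$. Given a graph $H$, we regard $M$ as the vertex set of a digraph, with an arc $f\to g$ whenever $f\neq g$ and $x_fs_g\in E(H)$. Unless stated otherwise, $H=G$. Two edges $f,g$ form a \emph{digon} if $f\to g$ and $g\to f$. To \emph{switch} a directed cycle is to replace each of its members $f$ by $x_fs_g$, where $g$ is the successor of $f$. A \emph{$C_4$-switch} exchanges two opposite edges of a $4$-cycle for the other two, which must have been absent. It changes the number of cycles of a $2$-factor by at most one.

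Let $P$ be a set of edges of a $2$-factor. A vertex is \emph{saturated} if it lies in two edges of $P$. An edge of $P$ is \emph{useful} if it has a saturated endpoint, and $\nu(P)$ denotes the number of useful edges.

\section{Proof overview}\label{sec:overview}

\subsection{Four edges per cycle}
Call a matching rich, informally, if all its large subsets span many digons. Suppose that a $2$-factor contains a set $P$ of protected edges which is a union of a few rich matchings. We can then rearrange these edges so that almost all of them lie in blow-ups of paths. Inside the blow-ups, $C_4$-switches produce one cycle for every four useful edges. Our aim is therefore to reach $\nu(P)\geq(4+\eps)k$.

\subsection{Producing useful edges}
A variant of a lemma of Thomassen~\cite{Tho97} always provides a vertex which can be joined to almost any of its available neighbours without disturbing $P$. We cannot choose this vertex, but we can choose the neighbour at random. Repeating this gives a random matching inside a $2$-factor. It has either a rich part or an expanding part with far more than $k$ edges. In the second case we build the $k$ cycles directly.

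A rich matching alone need not contain useful edges, so we also need both edges at a head to be under control. For this we \emph{contract} digons, merging their two heads, and repeat the argument in the contracted graph. When the contractions are undone, any head which absorbed three others yields a path of length two made of controlled edges. A pigeonhole argument places many such paths in one pair of rich matchings. This is the only step that needs $k$ to be larger than a power of $\log n$.

\subsection{Reaching the constant $2$}
The greedy procedure stops when all neighbours of some vertex are saturated, which may happen when there are only about $2k$ useful edges. We then release a small random set of protected edges and refill their endpoints with edges leaving the saturated set. A double count shows that this gains edges as long as $\nu(P)$ is noticeably below $2\delta(G)$.

\section{Preliminaries}

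\subsection{Concentration}
Besides the inequalities of Chernoff and of Azuma and Hoeffding (see~\cite{JLR}), we use the following standard fact.

\begin{lemma}\label{lem:conc}
Let $I_1,I_2,\dots$ be indicator variables exposed one at a time, and let $q_j$ be the probability that $I_j=1$ given the past. For every $L>0$, with probability at least $1-2e^{-L}$, all partial sums satisfy $\sum I_j\leq2\sum q_j+L$ and $\sum q_j\leq2\sum I_j+2L$.
\end{lemma}

\begin{proof}
Both $\exp(\sum I_j-2\sum q_j)$ and $\exp(\frac12\sum q_j-\sum I_j)$ are non-negative supermartingales starting at $1$. Each exceeds $e^L$ at some time with probability at most $e^{-L}$.
\end{proof}

\subsection{Dense pairs}
A bipartite graph with both sides of size $m$ is \emph{$(\beta,\rho)$-dense} if there are at least $\rho|X||Y|$ edges between any subsets $X,Y$ of its two sides with $|X|,|Y|\geq\beta m$. The next lemma is a form of a result of Peng, R\"odl and Ruci\'nski~\cite{PRR}.

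\begin{lemma}\label{lem:dense}
For every $0<\beta\leq1/2$ there is $K$ such that the following holds for $0<\rho\leq1/2$. Every graph with at most $N$ vertices and at least $\rho N^2$ edges has a $(\beta,\rho/4)$-dense bipartite subgraph which has a perfect matching and sides of size at least $\rho^KN$.
\end{lemma}

\begin{proof}
Choose $\alpha>0$ with $(1+\beta^2/8)(\beta/2)^\alpha>1$. Take a bipartite subgraph with at least half of the edges, and pad both sides to size $N$. Among pairs of subsets of equal size $m$ and density $d$, choose one maximising $dm^\alpha$. Then $d\geq\rho/2$ and $m\geq(\rho/2)^{1/\alpha}N$.

Suppose that two subsets of size $m'\coloneqq\lceil\beta m/2\rceil$ have density below $d/2$. Then $m'\leq m/2$, and one of the other three pairs formed by these subsets and their complements has density at least $(1+\beta^2/8)d$. By averaging, so does some pair of sets of size $m'$, contradicting maximality. Hence the chosen pair is $(\beta/2,\rho/4)$-dense. A maximal matching misses fewer than $\beta m/2$ vertices on each side, and its vertices induce the required subgraph.
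\end{proof}

\begin{lemma}\label{lem:complete}
Let $1/m\ll\beta\ll1$ and $\rho>0$. Let $B$ be a $(\beta,\rho)$-dense graph with sides of size $m$ and with a perfect matching. For every matching $M'$ in $B$, some perfect matching of $B$ contains all but $6\sqrt\beta m$ edges of $M'$.
\end{lemma}

\begin{proof}
Identify the two sides along a perfect matching, so that $B$ becomes a digraph with a loop at every vertex. Then $M'$ partitions the vertices into directed cycles and paths. Keep the cycles. Delete at most $\sqrt\beta m$ arcs to cut the paths into pieces with at most $\beta^{-1/2}$ vertices. Draw an arc from one piece to another if there is an arc from the end of the first to the start of the second. There is an arc from any set of $\beta m$ pieces to any disjoint set of $\beta m$ pieces.

Following~\cite{BKS}, run a depth-first search until there are as many finished pieces as unvisited ones. No arc goes from the former to the latter, so the current path misses at most $2\beta m$ pieces. Unless there are at most $4\beta m$ pieces in total, an arc from its last $\beta m$ pieces to its first $\beta m$ pieces closes a cycle which misses at most $4\beta m$ pieces. Cover the vertices of the missed pieces by loops.
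\end{proof}

\subsection{Blow-ups}
We need a theorem of Erd\H{o}s and a simple observation on switches.

\begin{lemma}[\cite{Erdos}]\label{lem:erdos}
For every $r$ there is $c>0$ such that, for large $N$, every $r$-uniform hypergraph with at most $N$ vertices and at least $N^{r-c}$ edges contains a complete $r$-partite subhypergraph with parts of size $4$.
\end{lemma}

\begin{lemma}\label{lem:chordal}
Let $B$ be a disjoint union of blow-ups of paths. Any two spanning subgraphs of $B$ with the same degree at each vertex are connected by a sequence of $C_4$-switches in $B$.
\end{lemma}

\begin{proof}
Since $B$ is bipartite, the symmetric difference decomposes into alternating cycles. It suffices to exchange the edges along one such cycle $Z$, and we use induction on its length. Suppose that $|Z|\geq6$. A vertex of $Z$ in the leftmost class met by $Z$ has both its neighbours on $Z$ in one class. These two vertices have the same neighbourhood in $B$, so $Z$ has a chord. The chord splits $Z$ into two shorter cycles. One of them is alternating, and once it has been exchanged the other is alternating.
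\end{proof}

\section{Proof}

We may assume that $\eps\leq1/10$. Throughout this section we fix constants
\[1/C\ll\xi\ll\zeta\ll\gamma\ll\beta\ll\lambda_0\ll\mu\ll1/t\ll\eps,\]
and $n$, $k$ and $G$ are as in Theorem~\ref{thm:main}. In particular, $k$ is large and $\Lambda\leq(\log k)^2$.

For $\theta>0$, a matching is \emph{$\theta$-rich} if every set of at least $k^{1-\theta}$ of its edges spans at least $k^{2-11\theta}$ digons. This property passes to subsets. A pair $(F,P)$, where $F$ is a $2$-factor of $G$ and $P\subseteq E(F)$, is \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} at most $(1-\eps)k$ cycles of $F$ contain no edge of $P$;
\item\label{A2} $|P|\leq500k/\eps$;
\item\label{A3} $P$ is the disjoint union of a set $P_0$ of at most $\mu k$ edges and of at most $k^{\zeta/2}$ matchings which are $\zeta$-rich.
\end{enumerate}
Sections~\ref{sec:random}--\ref{sec:systems} provide the tools for enlarging $P$, and we apply them in Sections~\ref{sec:grow} and~\ref{sec:rounds}. In Section~\ref{sec:switch} we turn useful edges into cycles.

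\subsection{Random matchings}\label{sec:random}

Let $H\subseteq G$ be a bipartite graph between a set of tails and a set of heads. A \emph{random greedy matching} in $H$ is built as follows. At step $j$ an adversary, who knows the past and may use extra randomness, either stops or names a new tail $x_j$ and a non-empty set $A_j\subseteq N_H(x_j)\setminus\{s_1,\dots,s_{j-1}\}$. Then $s_j$ is drawn from the uniform distribution $p_j$ on $A_j$. The result is $M=\{x_1s_1,x_2s_2,\dots\}$. In this subsection, arcs are taken with respect to $H$. Both proofs describe a bad subset of $M$ by a short fingerprint, in the manner of Kleitman and Winston~\cite{KW}.

\begin{lemma}\label{lem:rich}
Let $\xi\leq\theta\leq1/100$. Suppose that all the sets $A_j$ have size at least $k^{1-\theta}$ and lie in a fixed set of size at most $k$. Then $M$ is $\theta$-rich with probability at least $1-n^{-5}$.
\end{lemma}

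\begin{proof}
Give each pair $(x_j,s)$ with $s\in A_j$ \emph{time} $j$ and \emph{mass} $1/|A_j|$. There are at most $k$ steps, so the total mass is at most $k$. Call $(x,s)$ and $(x',s')$ \emph{adjacent} if $xs',x's\in E(H)$. Fix a set $R$ of ordered pairs of vertices. A pair is \emph{free} if it is adjacent to no member of $R$. It is \emph{poor} if it is free and the free pairs adjacent to it, of at most its own time, have total mass less than $k^{1-8\theta}$.

Let $y$ be the total mass of the poor pairs. They form a bipartite graph with at least $yk^{1-\theta}$ edges and at most $k$ vertices on each side. Counting closed walks of length four by Cauchy--Schwarz, we find at least $y^4k^{-4\theta}$ ordered couples of adjacent poor pairs. Every pair has mass at least $1/k$, so $y^4k^{-2-4\theta}\leq2yk^{1-8\theta}$. Thus $y\leq2k^{1-4\theta/3}$.

The poor pairs of time $j$ are known before $s_j$ is drawn. Apply Lemma~\ref{lem:conc} with $L=10(|R|+1)\Lambda$ and take a union bound. With probability at least $1-n^{-5}$, for every $R$ with $|R|\leq k^{8\theta}$, at most $k^{1-\theta}/4$ edges of $M$ are poor.

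Assume this, and let $X\subseteq M$ with $|X|\geq k^{1-\theta}/2$. Starting from $R=\varnothing$, add to $R$ an edge of $X$ which is free but not poor, for as long as there is one. Each addition reduces the free mass by at least $k^{1-8\theta}$, so we stop with $|R|\leq k^{8\theta}$. At that point at least $k^{1-\theta}/4$ edges of $X$ are adjacent to a member of $R$. Hence some edge of $X$ lies in at least $k^{1-9\theta}/5$ digons of $X$. Removing such edges one by one from a set of size $k^{1-\theta}$ gives at least $k^{2-10\theta}/10$ digons.
\end{proof}

We now define a directed notion of sublinear expansion, in the spirit of Koml\'os and Szemer\'edi~\cite{KS}. Let $\alpha\coloneqq1/(10\Lambda)$. Two subsets $X,Y$ of a matching $I$, not necessarily disjoint, form a \emph{large pair} if
\[\min\{|X|,|Y|\}\geq\Lambda^{-5}|I|\qquad\text{and}\qquad|X|+|Y|\geq|I|-\alpha\min\{|X|,|Y|\}.\]
We call $I$ an \emph{expander} if $|I|\geq k^{1+\xi}$ and there are at least $\Lambda^9|I|$ arcs from $X$ to $Y$ for every large pair. A matching is \emph{expanding} if every set of at least half of its edges contains an expander $I$ such that every subset of $I$ of size at least $|I|/4$ again contains an expander.

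\begin{lemma}\label{lem:dichotomy}
Suppose that every tail has degree at most $k$ in $H$ and that $|A_j|=k^{1-4\xi}$ for all $j$. With probability at least $1-n^{-3}$ the following holds. If $M\neq\varnothing$ and $|\bigcup_jA_j|\leq k^{2\xi}|M|$, then either $M$ is expanding, or it has a submatching of size $k^{1-21\xi}$ which is both $22\xi$-rich and $\zeta$-rich.
\end{lemma}

\begin{proof}
Let $\rho\coloneqq k^{-10\xi}$. Step $j$ is \emph{close} to a tail $z$ if $p_j(N_H(z))\geq\rho$. The steps which are close to $z$ and have $s_j\in N_H(z)$ form a random greedy matching with sets $A_j\cap N_H(z)$ of size at least $k^{1-14\xi}$. By Lemmas~\ref{lem:conc} and~\ref{lem:rich}, we may assume the following for every $z$: this matching is $22\xi$-rich and $\zeta$-rich, and it has at least $k^{1-21\xi}$ edges if at least $\rho k$ steps are close to $z$. So we are done unless
\begin{equation}\label{eq:close}
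\text{fewer than $\rho k$ steps are close to any given tail.}
\end{equation}

Given a sequence $R=(z_1,\dots,z_r)$ of tails, write $Z_q\coloneqq\bigcup_{i\leq q}N_H(z_i)$. Call step $j$ \emph{unlucky} for $R$ if there is some $q$ with $p_j(Z_q)\geq0.998$ and $s_j\notin Z_q$. Since the sets $Z_q$ are nested, this has conditional probability at most $0.002$. By Lemma~\ref{lem:conc} and a union bound, we may also assume that
\begin{equation}\label{eq:unlucky}
\text{for every $R$, at most $0.004|M|+10(|R|+1)\Lambda$ steps are unlucky.}
\end{equation}
These assumptions fail with probability at most $n^{-3}$. It remains to deduce from \eqref{eq:close} and \eqref{eq:unlucky} that $M$ is expanding. In an ordered partition, an arc is \emph{backward} if it goes from a later part to an earlier part.

\begin{claim}\label{cl:decomp}
Every $J\subseteq M$ has a subset of size at least $|J|/3$ with an ordered partition in which every part is an expander or has size less than $k^{1+\xi}$, and there are at most $\Lambda^{15}|J|$ backward arcs.
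\end{claim}

\begin{claimproof}
Start with the single part $J$. While some part $I$ is not as required, take a large pair $X,Y$ in $I$ with fewer than $\Lambda^9|I|$ arcs from $X$ to $Y$. Replace $I$ by $Y\setminus X$, the singletons of $X\cap Y$, and $X\setminus Y$, in this order, and discard the rest of $I$. All new backward arcs go from $X$ to $Y$. The new parts have size at most $(1-\Lambda^{-5})|I|$, so each element is involved in at most $\Lambda^6$ splits. This gives the bound on backward arcs.

A split discards at most $|X\cap Y|+\alpha\min\{|X|,|Y|\}$ elements. The first terms sum to at most the number of elements kept. Charge the second term to the elements of the smaller of $X$ and $Y$. These pass to parts of size at most $|I|/2$, so each element is charged at most $\Lambda+1$ times. The second terms thus sum to at most $|J|/5$, and at least $2|J|/5$ elements are kept.
\end{claimproof}

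Suppose that $M$ is not expanding, and apply Claim~\ref{cl:decomp} to a set which witnesses this. Every part which is an expander has a subset of at least a quarter of its size containing no expander. Apply the claim again to these subsets. We obtain at least $|M|/72$ edges, in ordered parts of size less than $k^{1+\xi}$, with at most $2\Lambda^{15}|M|$ backward arcs. Delete the $o(|M|)$ edges which send more than $\sqrt k$ backward arcs.

Go through the remaining edges $x_js_j$, from the last part to the first. Append $x_j$ to a sequence $R$ whenever $p_j(N_H(R))<0.999$. Each new term covers at least $k^{1-4\xi}/1000$ new vertices of $\bigcup A_j$, so $|R|\leq1000k^{6\xi-1}|M|$. Now disregard the edges $x_js_j$ for which
\begin{itemize}
\item step $j$ is close to a term of $R$; or
\item its part contributed more than $1/(1000\rho)$ terms to $R$; or
\item $s_j$ is adjacent in $H$ to a term of $R$ from a later part.
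\end{itemize}
Their number is at most $|R|(\rho k+1000\rho k^{1+\xi}+\sqrt k)=o(|M|)$, by \eqref{eq:close}. For any other edge, let $z_1,\dots,z_q$ be the terms from later parts. Then $s_j\notin Z_q$, and $p_j(Z_q)\geq0.998$ because the terms from its own part cover $p_j$-measure at most $0.001$. So at least $|M|/100$ steps are unlucky. As $|M|\geq k^{1-6\xi}$, this contradicts \eqref{eq:unlucky}.
\end{proof}

\subsection{Expanding matchings}

We show that an expanding matching already yields the theorem. First we find short paths.

\begin{lemma}\label{lem:link}
Let $D$ be a digraph on a set $I$ of size $N\leq n$, with at least $\Lambda^8N$ arcs from $X$ to $Y$ for every disjoint large pair $X,Y$. Let $\Lambda^{-5}\leq w\leq\Lambda^{-2}$, and let $W\subseteq I$ with $|W|\leq wN$. Then there is $I'\subseteq I\setminus W$ with $|I\setminus I'|\leq100\Lambda wN$ such that, for all distinct $u,v\in I'$ and all $W'\subseteq I\setminus\{u,v\}$ with $|W'|\leq\Lambda^7$, there is a directed path of length $O(\Lambda^2)$ from $u$ to $v$ avoiding $W\cup W'$.
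\end{lemma}

\begin{proof}
Call $B\subseteq I\setminus W$ \emph{closed} if, for some set $\partial$ of size at most $\alpha|B|/4$, at most $2\Lambda^7|B|$ arcs go from $B$ to $I\setminus(W\cup B\cup\partial)$. Let $B$ be a largest closed set of size at most $0.6N$. If $|B|\geq4wN/\alpha$, then $B$ and $I\setminus(W\cup B\cup\partial)$ form a large pair, which is impossible. So $|B|<40\Lambda wN\leq0.1N$.

Every non-empty $X\subseteq I\setminus(W\cup B)$ with $|X|\leq N/2$ has more than $\alpha|X|/8+\Lambda^7$ out-neighbours outside $W\cup B\cup X$. Otherwise $B\cup X$ would be closed: if $\alpha|X|/8\geq\Lambda^7$ we add these out-neighbours to $\partial$, and if not they receive at most $2\Lambda^7|X|$ arcs from $X$. Hence every $u\notin W\cup B$ reaches more than $N/2$ vertices within $O(\Lambda^2)$ steps while avoiding $W\cup W'$. Define $B'$ in the same way for the reversed digraph, and take $I'\coloneqq I\setminus(W\cup B\cup B')$.
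\end{proof}

\begin{lemma}\label{lem:expand}
If $(F,P)$ is admissible and $E(F)\setminus P$ contains an expanding matching $M$, then $G$ has a $2$-factor with exactly $k$ cycles.
\end{lemma}

\begin{proof}
We first reduce the number of cycles. Mark one edge of $P$ in every cycle which has one. While some matching in \ref{A3} contains $k^{1-\zeta}$ marked edges, the digons among them form a graph with a cycle of length at least $\sqrt k$. Switching this cycle, in either direction, merges the corresponding cycles of $F$ and removes their marked edges. In the end there are at most $(1-\eps)k+\mu k+k^{1-\zeta/2}+|P|/\sqrt k\leq k-\sqrt k$ cycles. We keep the name $F$ for this $2$-factor, which still contains $M$.

Orient $F$ so that at least half of the edges of $M$ point from tail to head. Among them take an expander $I$ as in the definition of an expanding matching, and let $N\coloneqq|I|$. For $f\in I$, let $\pi(f)$ be the next edge of $I$ along $F$. Let $D$ be the digraph on $I$ without the at most $N$ arcs $f\to g$ for which $x_fs_g\in E(F)$. Let $D^*$ have an arc $f\to g$ whenever $\pi(f)\to g$ is an arc of $D$. Both $D$ and $D^*$ satisfy the hypothesis of Lemma~\ref{lem:link}. Consider a permutation $\sigma$ of $I$ such that $f\to\sigma(f)$ is an arc of $D$ whenever $\sigma(f)\neq f$. Replacing each $f\in I$ by $x_fs_{\sigma(f)}$ gives a $2$-factor $F_\sigma$, whose cycles through $V(I)$ correspond to the cycles of $\sigma\circ\pi$.

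A \emph{gadget} is a cycle of $F_\sigma$ containing edges $f_1,\dots,f_{2q}\in I$, in this order, such that $f_1\dots f_{2q}$ is a directed cycle of $D$. Switching this directed cycle joins each of the $2q$ resulting segments to the next but one. It therefore splits the gadget into exactly two cycles.

\begin{claim}\label{cl:gadget}
Suppose that $\sigma$ is the identity outside a set $W$ of size at most $\Lambda^{-5}N$. By redefining $\sigma$ on at most $\Lambda^7$ elements outside $W$, we can create a gadget whose edges $x_fs_{\sigma(f)}$ all have $f$ among these elements.
\end{claim}

\begin{claimproof}
Apply Lemma~\ref{lem:link} to $D$ and $W$ to obtain $I'$. Apply it to $D^*$ and the complement of $I'\cap\pi^{-1}(I')$ to obtain $I''$, which misses $O(\Lambda^{-3}N)$ elements. Since $\pi$ has at most $k$ fixed points, there is $I_0\subseteq I''\cap\pi(I'')$ with $|I_0|\geq N/4$ and $I_0\cap\pi(I_0)=\varnothing$. The set $I_0$ contains an expander. Applying Lemma~\ref{lem:link} there, we join three elements, in all six ordered pairs, by internally disjoint paths of length $O(\Lambda^2)$ in $D[I_0]$. These paths form five directed cycles and each path lies in two of them, so one cycle is even (compare~\cite{ST}). Call it $f_1\dots f_{2q}$.

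Join $f_i$ to $\pi^{-1}(f_{i+1})$ for each $i$, cyclically, by disjoint paths of length $O(\Lambda^2)$ in $D^*$ which lie in $I'\cap\pi^{-1}(I')$. Concatenating them gives a cyclic sequence $Q$ of $O(\Lambda^4)$ distinct elements. For consecutive terms $g,g'$ of $Q$, set $\sigma(\pi(g))\coloneqq g'$. Then $\sigma(f_i)=f_i$ for all $i$, and $Q$ is a cycle of $\sigma\circ\pi$. To complete $\sigma$ to a permutation, pair the elements of $Q\setminus\pi(Q)$ with those of $\pi(Q)\setminus Q$. Join each pair by a path of length $O(\Lambda^2)$ in $D$, with disjoint interiors avoiding $W\cup Q\cup\pi(Q)$, and define $\sigma$ along these paths. This uses $O(\Lambda^6)$ elements in total.
\end{claimproof}

Starting from the identity, apply Claim~\ref{cl:gadget} $k+1$ times, with $W$ the set of all elements used so far. This is possible as $N\geq k^{1+\xi}$. Let $c_j$ be the number of cycles after $j$ applications, when there are at least $j$ gadgets. We have $c_0\leq k-\sqrt k$, $c_{k+1}>k$ and $|c_{j+1}-c_j|\leq\Lambda^7$. So for some $j$ we have $k-\Lambda^7\leq c_j\leq k$, and necessarily $j\geq\Lambda^7$. Now split $k-c_j$ of the gadgets.
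\end{proof}

\subsection{Systems and contractions}\label{sec:systems}

Fix an edge set $P$. A \emph{system} consists of a graph $F_0\supseteq P$ of \emph{fixed} edges on at most $n$ vertices, disjoint sets of \emph{heads} and \emph{tails}, and a set of \emph{permitted} edges between tails and heads. We require the following.
\begin{itemize}
\item Every tail lies in exactly one fixed edge, and no fixed edge joins a tail to a head.
\item Every head lies either in no fixed edge (a \emph{full} head), or in exactly one, which belongs to $P$ (a \emph{half} head).
\item Every other vertex lies in two fixed edges.
\end{itemize}
The edges of a system need not belong to $G$. A \emph{configuration} is a $2$-regular graph consisting of $F_0$ and some permitted edges, in which at most $(1-\eps)k$ cycles contain no edge of $P$. A permitted edge is \emph{live} if it lies in a configuration. To \emph{freeze} a head in a configuration is to declare its edges fixed, so that it ceases to be a head and its tails cease to be tails.

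The next lemma is a variant of Thomassen's~\cite{Tho97}, which rests on Thomason's lollipop method~\cite{Tho78}. We need to allow half heads, and we count with determinants, as is common in algorithms for Hamiltonicity~\cite{BH}.

\begin{lemma}\label{lem:parity}
If a system has a configuration and at least one tail, then some tail lies in fewer than $2\Lambda$ permitted edges which are not live.
\end{lemma}

\begin{proof}
Suppose not, and let $F$ be a configuration. Obtain $P^+$ from $P$ by adding one fixed edge from each cycle of $F$ which avoids $P$. For each non-trivial path of $F\setminus P^+$, independently and at random, declare one endpoint a \emph{source} and the other a \emph{sink}. Every half head is such an endpoint. With positive probability, every tail has a permitted edge which is not live and leads to a full head or to a sink. Fix such an outcome and freeze the heads which are sources. At least one head remains. Offer each remaining tail two edges: its edge in $F$, and one such edge which is not live.

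We count pairs consisting of a $2$-regular graph $F'$, made of fixed and offered edges, and an orientation of $F'\setminus P^+$ in which every non-trivial component is a directed cycle or a directed path from a source to a sink. Group these pairs by the orientation of the fixed edges. This determines, for every tail, whether its offered edge must leave it or enter it. The tails of the first type must be matched bijectively to the heads, independently of the choices made for the second type. The number of such bijections is zero or the permanent of a square $0/1$-matrix with two ones in every row. Such a matrix is singular modulo $2$, so its permanent is even. Hence the number of pairs is even.

If $F'$ occurs in a pair and $F'\setminus P^+$ has $c$ cycles, then it occurs in exactly $2^c$ pairs. Since $F$ occurs with $c=0$, so does some $F'\neq F$. Every cycle of $F'$ contains an edge of $P^+$, so $F'$ is a configuration. It uses an edge which is not live, a contradiction.
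\end{proof}

We now define contractions. Orient the cycles of a configuration. Let $xs$ and $x's'$ be two of its edges, where $s$ and $s'$ are distinct full heads and $xs'$ and $x's$ are permitted. Suppose that both edges point towards their heads, or both away from them. To \emph{contract $s'$ into $s$}, we delete $s'$, add the fixed edge $xx'$ (so that $x$ and $x'$ cease to be tails), and permit $ys$ for every remaining tail $y$ for which $ys'$ was permitted.

If $y'$ is the other neighbour of $s'$, then replacing $xs,x's',y's'$ by $xx',y's$ either merges two cycles or reverses a segment of one cycle. The assumption on orientations also ensures that $xx'$ was not already an edge. We thus obtain a configuration of the new system, unchanged at all other heads.

Conversely, any configuration of the new system can be \emph{lifted} to the old one. Each of the two tails at $s$ stays at $s$ if this was permitted before the contraction, and moves to $s'$ otherwise. We then delete $xx'$ and attach $x$ and $x'$ to the two free places at $s$ and $s'$. If both places are at the same head, this subdivides $xx'$. Otherwise there are two ways to attach them, and at least one does not split a cycle; we choose it. In either case the number of cycles avoiding $P$ does not increase. If neither tail moves, then the lift contains the path $xs'x'$, and we say that the contraction \emph{leaves a cherry}.

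\subsection{Protecting more edges}\label{sec:grow}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:grow}
Suppose that $G$ has no $2$-factor with exactly $k$ cycles. Let $(F,P)$ be admissible and let $G'\subseteq G$. Suppose that there is an unsaturated vertex, and that every unsaturated vertex has at least $k^{1-\xi}$ unsaturated neighbours in $G'$. Then there are a $2$-factor $F'\supseteq P$ satisfying \ref{A1} and a set $B\subseteq(E(F')\cap E(G'))\setminus P$ such that
\begin{enumerate}[label=\rm(\roman*)]
\item $|B|\leq k^{1-\xi}$, and $B$ is the disjoint union of one or two $\zeta$-rich matchings, each of size at least $k^{1-\zeta/4}$;
\item every edge of $B$ is useful in $P\cup B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Select each unsaturated vertex with probability $1/5$, and let the heads be the selected vertices with no other selected vertex within distance two in $F$. For vertices at pairwise distance at least five, the events of being a head are independent. So Chernoff's bound gives an outcome in which every unsaturated vertex is adjacent in $G'$ to at least $k^{1-2\xi}$ heads. Let the tails be the vertices joined to a head by an edge of $F\setminus P$, and choose $H\subseteq G'$ joining every tail to exactly $k^{1-2\xi}$ heads. Permit the edges of $H$ and the edges of $F$ between tails and heads, and fix the other edges of $F$. This is a system, and its configurations are $2$-factors of $G$ satisfying \ref{A1}.

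We modify the system by contractions, in a sequence of phases. An edge of $H$ stays permitted as long as its endpoints are a tail and a head. Hence, when we undo all contractions, every edge of $H$ joining a tail to a head in the current configuration survives in the lift.

Every head starts at \emph{level} $0$. We shall only contract heads of equal level, and the surviving head then goes up one level. Set $r\coloneqq\lfloor(\xi\log k)/3\rfloor$. We stop after the first phase in which a head reaches level $2r+1$. By the lower bound on $k$,
\begin{equation}\label{eq:levels}
2^{2r+2}\leq k^\xi\qquad\text{and}\qquad n^{1/r}\leq k^\xi.
\end{equation}
In every contraction, the two heads will be equally likely to survive. So, for each tail $x$, the sum of $2^{\mathrm{level}(s)}$ over the surviving heads $s\in N_H(x)$ is a martingale. It changes at most $(2r+1)|N_H(x)|$ times, each time by at most $k^\xi$. By the Azuma--Hoeffding inequality, with probability $1-o(1)$ it never drops below $|N_H(x)|/2$ for any $x$. We may therefore assume that
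\begin{equation}\label{eq:degree}
\text{every tail is always adjacent in $H$ to at least $k^{1-3\xi}$ surviving heads.}
\end{equation}
There will be at most $n$ phases, each failing with probability $O(n^{-2})$, so we may also assume that none fails. The \emph{kind} of a head is its level if it is full, and `half' otherwise.

\begin{claim}\label{cl:phase}
At the start of a phase we can find, with probability $1-O(n^{-2})$, a configuration containing a matching $M\subseteq H$ of size $m\coloneqq k^{1-21\xi}$ whose heads are all of one kind, and which is $22\xi$-rich and $\zeta$-rich in $H$.
\end{claim}

\begin{claimproof}
We build a random greedy matching with sets of size $a\coloneqq k^{1-4\xi}$, temporarily freezing each chosen head. The \emph{load} of a head $s$ is the sum of $p_j(s)$ over the steps so far. Let $\tau\coloneqq k^{-\xi}$ and $L\coloneqq\lceil\Lambda\rceil$. A head is in \emph{band} $b$ if its load lies in $[b\tau,(b+1)\tau)$. We stop as soon as some head reaches band $L$.

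All loads stay below $1/100$. By Lemma~\ref{lem:conc} and \eqref{eq:degree}, we may assume that every tail always has at least $k^{1-3\xi}/2$ unfrozen heads as neighbours in $H$. At step $j$, Lemma~\ref{lem:parity} gives a tail $x_j$ for which all but $2\Lambda$ of these edges are live. By the pigeonhole principle, $x_j$ has live edges of $H$ to a set $A_j$ of $a$ heads of the same kind and band. Draw $s_j\in A_j$, pass to a configuration containing $x_js_j$, and freeze $s_j$. The steps of each given kind and band form a random greedy matching, and we assume that the conclusion of Lemma~\ref{lem:dichotomy} holds for each of them.

Consider the kind of a head which reached band $L$, and let $U_b$ be the set of heads of this kind which reached band $b$. As $|U_0|\leq n$ and $|U_L|\geq1$, there is $b<L$ with $|U_b|\leq2|U_{b+1}|$. Let $M'$ be the matching formed by the steps of this kind and band $b$. Their sets $A_j$ lie in $U_b$. Every head in $U_{b+1}$ received load at least $\tau-1/a\geq\tau/2$ from these steps. Thus $|M'|\geq\tau|U_b|/4$, and Lemma~\ref{lem:dichotomy} applies.

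If $M'$ were expanding, then lifting the final configuration and applying Lemma~\ref{lem:expand} would give a $2$-factor with exactly $k$ cycles. So $M'$ contains the required matching. Finally, unfreeze all heads.
\end{claimproof}

If the heads of $M$ are half heads, then we lift the configuration and take $B\coloneqq M$. This saturates the heads of $M$, and we are done.

Otherwise we complete the phase with $m/4$ contractions, each using two previously unused edges of $M$. Before each one, orient the cycles of the current configuration. At least $m/4\geq k^{1-22\xi}$ unused edges have the same direction. The graph of digons in $H$ among them has a subgraph of minimum degree at least $k^{1-242\xi}\geq k^{1-\zeta}$. Choose a uniformly random ordered pair $(f,g)$ of adjacent vertices of this subgraph, and contract $s_g$ into $s_f$. As promised, both heads are equally likely to survive. Moreover, given $f$, the head $s_g$ is uniform in a subset of $N_H(x_f)$ of size at least $k^{1-\zeta}$, consisting of heads of $M$. By Lemma~\ref{lem:rich}, we may assume that the matching formed by the edges $x_fs_g$ of this phase is $\zeta$-rich.

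Suppose now that some head has reached level $2r+1$. Let $n_\ell$ be the number of contractions between heads of level $\ell$. Then $n\geq n_0\geq n_1\geq\dots\geq n_{2r}\geq1$. By \eqref{eq:levels}, there is $\ell\leq2r-2$ with $n_{\ell+2}\geq k^{-\xi}n_\ell$. Undo all contractions in reverse order, and let $F'$ be the lift of the current configuration.

Consider a head $s$ which survived a contraction at level $\ell+2$. It also survived contractions at levels $\ell$ and $\ell+1$. Whenever undoing a contraction moves a tail away from $s$, that tail is replaced by one which is adjacent to $s$ in $H$, and which therefore never moves. This can happen at most twice. So at least one of the three contractions leaves a cherry. The edges of this cherry lie in $H$, and hence survive in $F'$.

It follows that at least $n_{\ell+2}$ of the at most $3n_\ell$ contractions at levels $\ell$, $\ell+1$ and $\ell+2$ leave cherries. In some phase, then, at least $k^{-\xi}m/12\geq k^{1-\zeta/4}$ contractions leave cherries. Let $B$ consist of the edges $x_gs_g$ and $x_fs_g$ of these cherries. These form two $\zeta$-rich matchings which together saturate their heads.
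\end{proof}

\subsection{Reaching $4k$ useful edges}\label{sec:rounds}

\begin{lemma}\label{lem:rounds}
If $n\geq(4+2\eps)k$ and $G$ has no $2$-factor with exactly $k$ cycles, then there is an admissible pair $(F,P)$ with $\nu(P)\geq(4+\eps)k$.
\end{lemma}

\begin{proof}
Start with $P=\varnothing$ and a $2$-factor with at most $(1-\eps)k$ cycles. We work in rounds, for as long as $\nu(P)<(4+\eps)k$. Each round has a parameter $\eta\leq\lambda_0^2$, taken from a finite set of positive constants. The round will add at most $21\eta k$ edges by Lemma~\ref{lem:grow}, add at most $100\lambda_0^2\eta k/\eps$ edges to $P_0$, and increase $\nu(P)$ by at least $\eps\eta k/4$. So the parameters sum to at most $21/\eps$, the procedure ends, and \ref{A2} and \ref{A3} hold throughout.

We describe one round. Let $\nu$ be the number of useful edges and $X$ the set of saturated vertices at its start, so $|X|\leq\nu<(4+\eps)k$. For $x\in X$, let $u(x)$ be the number of neighbours of $x$ outside $X$. Define $\lambda_{i+1}\coloneqq\lambda_i^4$. For some $\lambda=\lambda_i$ with $i\leq50/\eps$, at most $\eps k/10$ vertices $x\in X$ satisfy $\lambda^4k<u(x)\leq\lambda k$. Set
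\[\eta\coloneqq\lambda^2,\qquad X_0\coloneqq\{x\in X:u(x)\leq\lambda^4k\},\qquad X_1\coloneqq\{x\in X:u(x)>\lambda k\}.\]
Let $Z$ be the set of vertices outside $X$ with at least $\eps k/10$ neighbours in $X_0$. Counting edges gives $|Z|\leq50\lambda^4k/\eps$. We saturate $Z$ by adding its unprotected edges in $F$ to $P_0$.

Let $E_1$ be the set of edges of $P$ inside $X_1$. Write $d_1(x)$ for the number of edges of $E_1$ at $x$, and let $Y\coloneqq\{x\in X_1:d_1(x)=1\}$. For a vertex $z$ and $f\in E_1$, define
\[w_z(f)\coloneqq|f\cap N_G(z)|-1-|(f\cap Y)\setminus N_G(z)|.\]
Counting the edges of $P$ which meet $X_1$, we have
\[\nu\geq|E_1|+\sum_{x\in X_1}(2-d_1(x))\geq|E_1|+\sum_{x\in X_1\cap N_G(z)}(2-d_1(x))+|Y\setminus N_G(z)|.\]
Rearranging gives $\sum_{f\in E_1}w_z(f)\geq2|X_1\cap N_G(z)|-\nu$.

Select each edge of $E_1$ with probability $\eta$. Let $R$ consist of the selected edges which neither share a vertex with another selected edge nor are joined to one by an edge of $P$. The expected number of selected edges outside $R$ is at most $20\eta^2k$. By the inequalities of Markov and Hoeffding, there is an outcome with $|R|\leq5\eta k$ and
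\begin{equation}\label{eq:gain}
\sum_{f\in R}w_z(f)\geq\eta\bigl(2|X_1\cap N_G(z)|-\nu\bigr)-51\eta^2k\qquad\text{for all $z\in V(G)$.}
\end{equation}
Remove $R$ from $P$. Every edge of $R$ is adjacent to an edge which remains in $P$, so \ref{A1} still holds.

Let $G'$ be obtained from $G$ by deleting all edges inside $X$. Apply Lemma~\ref{lem:grow} repeatedly, each time adding $B$ to $P$. Stop when at least $20\eta k$ new edges have been added, or when some unsaturated vertex $z$ has fewer than $\eta^2k$ unsaturated neighbours in $G'$. At most $50\eta k$ vertices outside $X$ become saturated during the round. In particular, unsaturated vertices always exist. All new edges are useful.

If we stop for the first reason, then $\nu(P)$ has increased by at least $20\eta k-3|R|\geq5\eta k$. Suppose that we stop because of a vertex $z$. Then $z\notin Z$. Also $z\notin X$, since every vertex of $V(R)$ still has at least $(\lambda-50\eta)k$ unsaturated neighbours outside $X$. Thus $z$ has at most $51\eta k$ neighbours outside $X$ and at most $\eps k/5$ in $X\setminus X_1$. Consequently,
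\begin{equation}\label{eq:z}
2|X_1\cap N_G(z)|-\nu\geq2(2+0.7\eps)k-(4+\eps)k=0.4\eps k.
\end{equation}

All but $\eta^2k$ vertices of $V(R)\cap N_G(z)$ have been saturated again. As $G'$ has no edge inside $X$, this took at least $|V(R)\cap N_G(z)|-\eta^2k$ new edges. Now consider an old edge outside $R$ which has ceased to be useful. By the choice of $R$, it has exactly one endpoint in $X$. This endpoint lies in $V(R)\cap Y$ and has not been saturated again. Hence at most $|R|+|(V(R)\cap Y)\setminus N_G(z)|+\eta^2k$ useful edges were lost. By \eqref{eq:gain} and \eqref{eq:z}, the net increase in $\nu(P)$ is at least
\[\sum_{f\in R}w_z(f)-2\eta^2k\geq0.4\eps\eta k-53\eta^2k\geq\eps\eta k/4.\qedhere\]
\end{proof}

\subsection{\texorpdfstring{$C_4$}{C4}-switches}\label{sec:switch}

\begin{lemma}\label{lem:switch}
If $(F,P)$ is admissible and $\nu(P)\geq(4+\eps)k$, then $G$ has a $2$-factor with exactly $k$ cycles.
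\end{lemma}

\begin{proof}
Call the path components of $F\setminus P$ \emph{links}. A link is \emph{trivial} if it is a single vertex, that is, a saturated vertex. The \emph{type} of an edge in one of the matchings of \ref{A3} records whether its tail and whether its head is a trivial link. The type determines whether the edge is useful.

\smallskip\noindent\emph{Step 1: blocks.}
Properly colour $P$ with three colours, and colour the edges of $G\setminus F$ with these colours uniformly at random. A \emph{class} consists of the edges of one matching in \ref{A3} with a given type and colour. A digon in a class is \emph{good} if its two other edges lie in $G\setminus F$ and have the colour of the class. Distinct digons in a class use distinct edges of $G\setminus F$, and only $O(|P|)$ of them use a further edge of $F$. By Chernoff's bound and a union bound over the subsets of $P$, we may assume that any $k^{1-\zeta}$ edges of a class span at least $k^{2-12\zeta}$ good digons.

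While a class has $k^{1-\zeta}$ unused edges, apply Lemma~\ref{lem:dense} to the graph of good digons among them. We obtain two sets $I,J$ of equal size at least $k^{1-\gamma}$ which span a $(\beta,k^{-\gamma})$-dense graph with a perfect matching. The good digons between $I$ and $J$ yield two copies of this graph in $G$. One joins the tails of $I$ to the heads of $J$, and the other joins the tails of $J$ to the heads of $I$. We call these copies \emph{blocks}, and regard $I\cup J$ as used.

At the end, the set $P_1$ of unused edges of $P$ has size at most $2\mu k$, and there are $O(k^\gamma)$ blocks. The blocks are edge-disjoint from each other and from $F$, because blocks of the same colour are vertex-disjoint. So, if we choose any perfect matching in each block and add $P_1$ and $F\setminus P$, we get a $2$-factor of $G$. Call the edges of these matchings and of $P_1$ \emph{special}. As all edges of a block have the same type, exactly $\nu(P)$ special edges are useful.

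\smallskip\noindent\emph{Step 2: bundles.}
Choose in each block an arbitrary bijection between its sides, not necessarily made of edges of $G$. With $P_1$ and the links, these bijections form a $2$-regular multigraph. Choose them so that it has as few cycles as possible. Then all pairs of any one bijection lie on one cycle, since otherwise we could merge two cycles by an exchange.

Delete $P_1$, and cut the rest into link-disjoint \emph{strands}, each consisting of $t+1$ links joined by $t$ pairs of the bijections. We can do this omitting at most $|P|/t+3t\mu k$ pairs. Direct each strand and give its links the \emph{positions} $0,\dots,t$. A link of position $i<t$ has an \emph{exit} on one side of some block, and a link of position $i>0$ has an \emph{entry} on one side of some block. For a trivial link these are the same vertex, regarded in two different blocks.

A link $L'$ of position $i$ is a \emph{successor} of a link $L$ of position $i-1$ if the exit of $L$ and the entry of $L'$ belong to the same block and are adjacent in it. A \emph{route} is a sequence of links of positions $0,\dots,t$, each a successor of the previous one. A \emph{bundle} is a sequence $\cL_0,\dots,\cL_t$ of \emph{layers} of four links each, all of whose transversals are routes. Take a maximal link-disjoint family of bundles, and let $u$ be the number of uncovered links of each position.

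\begin{claim}\label{cl:cover}
We have $u\leq2t\beta|P|+k^{1-3\gamma}$.
\end{claim}

\begin{claimproof}
We only consider uncovered links. Call all those of position $t$ \emph{rooted}, and call a link of smaller position rooted if it has at least $k^{1-3\gamma}$ rooted successors. Let $b_i$ be the number of unrooted links of position $i$.

Fix $i\geq1$, a side $T$ of a block, and the opposite side $U$, both of size $m$. The number of links of position $i-1$ with exit in $T$ equals the number of links of position $i$ with entry in $U$. Indeed, this holds for all the strands, and each bundle removes equally many of both. If at least $\beta m$ of the latter links are rooted, then by density at most $\beta m$ of the former are unrooted. Otherwise the total number of the former is at most $\beta m$ plus the number of unrooted links among the latter. Summing over $T$ gives $b_{i-1}\leq b_i+2\beta|P|$, and so $b_0\leq2t\beta|P|$.

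If the claim failed, there would be at least $k^{(t+1)(1-3\gamma)}$ routes on at most $|P|$ uncovered links. Lemma~\ref{lem:erdos} would then give another bundle.
\end{claimproof}

Choose four disjoint routes in each bundle. Their connecting edges form a matching in each block, to which we apply Lemma~\ref{lem:complete}. Let $F_1$ be the $2$-factor given by the resulting perfect matchings. Discard the at most $6\sqrt\beta|P|$ bundles which have lost an edge of a chosen route. By the hierarchy, all but $\eps k/10$ special edges of $F_1$ lie in the chosen routes of the remaining bundles. There are at most $|P|/t\leq\eps k/10$ such routes.

Every cycle of $F_1$ is a cycle of $F\setminus P$, or contains a chosen route, or contains a special edge outside these routes. By \ref{A1}, it follows that $F_1$ has at most $(1-\eps)k+\eps k/5\leq k$ cycles.

\smallskip\noindent\emph{Step 3: switching.}
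Fix a bundle. Between the exits of $\cL_{i-1}$ and the entries of $\cL_i$ we have a copy of $K_{4,4}$, which we call \emph{gap} $i$. The gaps form a disjoint union of blow-ups of paths. In each layer, either all links are trivial or none is. Call $\cL_i$ \emph{thin} if its links are trivial and $0<i<t$. Split each thin layer into two \emph{left} and two \emph{right} vertices, and number the links of the other layers from $1$ to $4$ according to their routes. We change the edges of $F_1$ in the gaps as follows.
\begin{itemize}
\item Between two thin layers, take the $4$-cycle on the right vertices of the first and the left vertices of the second.
\item Between a thin layer and a layer which is not thin, use the two vertices of the thin layer on the relevant side. Join one to links $1$ and $2$, and the other to links $3$ and $4$.
\item In all other gaps, keep the edges of the routes.
\end{itemize}
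All degrees are preserved. Consider two successive thin layers. If they are adjacent, we have created one cycle between them, and the routes have four useful edges there. Otherwise we have created two cycles, and the routes have eight useful edges there. At most four further gaps of the bundle contain useful edges.

Doing this in every bundle gives a $2$-factor $F_2$ whose number of cycles is at least
\[\frac{(4+\eps)k-\eps k/10}{4}-\frac{|P|}{t}\geq k.\]
By Lemma~\ref{lem:chordal}, we can pass from $F_1$ to $F_2$ by $C_4$-switches, through $2$-factors of $G$. Each switch changes the number of cycles by at most one, so one of these $2$-factors has exactly $k$ cycles.
\end{proof}

\subsection{Deriving Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n\leq(4+2\eps)k$, then $\delta(G)\geq n/2$ and Theorem~\ref{thm:brandt} applies. Otherwise, suppose that $G$ has no $2$-factor with exactly $k$ cycles. Lemma~\ref{lem:rounds} gives an admissible pair with $\nu(P)\geq(4+\eps)k$, and Lemma~\ref{lem:switch} gives a contradiction.
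\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} and Proposition~\ref{prop:lower} locate the threshold up to a factor $1+o(1)$. It is natural to ask whether the construction is exactly optimal.

\begin{problem}
Let $c>0$, let $n$ be large, and let $n^c\leq k\leq n/5$. Does every $n$-vertex Hamiltonian graph of minimum degree at least $2k-1$ have a $2$-factor with exactly $k$ cycles?
\end{problem}

The full strength of the lower bound on $k$ is used only in \eqref{eq:levels}. Each level of contractions may halve the degrees, and we need about $\log n/\log k$ levels. Every other step works as soon as $k$ exceeds a large power of $\log n$.

\begin{problem}
Does Theorem~\ref{thm:main} hold for all $k\geq(\log n)^{C}$?
\end{problem}

Our argument does not reach bounded $k$, since creating a gadget in Lemma~\ref{lem:expand} may add polylogarithmically many cycles. We also need the initial $2$-factor to have at most $(1-\eps)k$ cycles, whereas the theorem of~\cite{EGGK} allows up to $k$.

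Finally, it is asked in~\cite{EGGK} whether a Hamiltonian graph of linear minimum degree must have a $2$-factor containing cycles of prescribed short even lengths. A variant of the graph in Proposition~\ref{prop:lower} shows that the answer is negative. Join an independent set of size $n/6$ completely to $n/6$ disjoint paths on five vertices. This graph is Hamiltonian and has minimum degree at least $n/6$, but every cycle in each of its $2$-factors has length divisible by $6$.

\end{document}
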